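\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\grad}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\madm}{m_{\operatorname{ADM}}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\div}{\operatorname{div}}

\title{A Convex Quantity for $p$-Harmonic Functions and the Sharp $p$-Penrose Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be the $p$-capacitary potential of the minimal boundary of an asymptotically flat 3-manifold with non-negative scalar curvature, where $1<p<3$. We give a short proof of the monotonicity formulas of Mazurowski and Yao for $u$, and of the sharp $p$-Penrose inequality. The two monotone quantities turn out to be the slope and the intercept of the tangent line to one convex function. Critical points are handled by an inequality that involves only first derivatives of $u$.
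\end{abstract}

\maketitle

\section{Introduction}

In general relativity, the total mass of an isolated system is measured by the ADM mass of an asymptotically flat 3-manifold. If the scalar curvature is non-negative, then so is the mass, by the theorem of Schoen and Yau \cite{SY}. In the presence of a horizon, the mass is bounded below in terms of its area \cite{HI,Bray} and in terms of its harmonic capacity \cite{Bray,BM}, and both bounds are attained by Schwarzschild. Xiao \cite{Xiao} proved the corresponding bound for the $p$-capacity, $1<p<3$, by means of the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}.

Following Stern \cite{Stern}, such inequalities have also been obtained from the level sets of harmonic and $p$-harmonic functions. The works closest to ours are the following.
\begin{itemize}
\item Munteanu and Wang \cite{MW} and Agostiniani, Mazzieri, and Oronzio \cite{AMO} found monotone quantities for Green's functions which are constant on Euclidean space.
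\item Agostiniani, Mantegazza, Mazzieri, and Oronzio \cite{AMMO} and Hirsch, Miao, and Tam \cite{HMT} treated $p$-harmonic functions. They crossed critical values by proving approximate monotonicity formulas for a regularized equation.
\item Miao \cite{Miao} and Oronzio \cite{Or} found quantities for $p=2$ which are constant on Schwarzschild. See also the recent work of Chen and Fu \cite{CF}.
\item Mazurowski and Yao \cite{MY} and, independently, Xia, Yin, and Zhou \cite{XYZ} found such quantities for all $1<p<3$. Their coefficients solve a system of ODEs, which is studied by power series in \cite{MY} and solved with incomplete beta functions in \cite{XYZ}.
\item Benatti, Pluda, and Pozzetta \cite{BPP} gave another treatment of critical values, through a Gauss--Bonnet theorem for level sets viewed as curvature varifolds.
\end{itemize}

The purpose of this paper is to give a simpler proof of the main results of \cite{MY}. We first fix the setting.

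\begin{definition}
A connected 3-manifold $(M,g)$ is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^3$, and $e=g-\delta$ satisfies $|\partial^k e|=O(|x|^{-q-k})$ for $k=0,1,2$ and some $q>\frac12$. Its mass $\madm$ is the limit of $\frac{1}{16\pi}$ times the Euclidean flux of $\mathbb U_i=\partial_je_{ij}-\partial_ie_{jj}$ through large coordinate spheres.
\end{definition}

Throughout, $1<p<3$ is fixed, and $(M,g)$ is complete and asymptotically flat with scalar curvature $R\ge 0$. Its boundary $\Sigma$ is non-empty, connected and minimal, and $H_2(M,\Sigma;\mathbb Z)=0$. We allow $\madm=+\infty$. Let $u$ solve
\[
\Delta_p u=0 \ \text{ on } M,\qquad u=1\ \text{ on }\Sigma,\qquad u\to 0\ \text{ at infinity}.
\]
The $p$-capacity of $\Sigma$ is $C_p=\int_\Sigma|\grad u|^{p-1}$, and $K_p$ denotes its value on Schwarzschild of mass $2$. By Schwarzschild we always mean the region outside the horizon. As in \cite{MY}, put
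\[
w=(1-p)\log u,\qquad W(t)=\int_{\{w=t\}}|\grad w|^2,
\]
and consider, on the set of regular values of $w$, quantities of the form
\begin{equation}\label{form}
Q(t)=4\pi(3-p)^2f(t)+g(t)W(t)+(p-1)(3-p)h(t)\frac{dW}{dt}(t).
\end{equation}

\begin{theorem}\label{thm:decaying}
There are functions $f_*,g_*,h_*\colon[0,\infty)\to\R$, depending only on $p$, such that $f_*(0)<0$, $g_*(0)+2(3-p)h_*(0)>0$, and the following holds for every $M$ as above. The associated quantity $Q_*$ is non-decreasing and tends to $0$ as $t\to\infty$. It is constant exactly when $M$ is Schwarzschild.
\end{theorem}

\begin{theorem}\label{thm:growing}
There are functions $f^*,g^*,h^*\colon[0,\infty)\to\R$, depending only on $p$, such that $g^*(0)+2(3-p)h^*(0)<0$ and the following holds for every $M$ as above. The associated quantity $Q^*$ is non-decreasing, and it is constant exactly when $M$ is Schwarzschild. Moreover
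\[
\lim_{t\to\infty}Q^*(t)\le 8\pi(3-p)^2\left(\frac{p-1}{3-p}\right)^{-\frac{p-1}{3-p}}\left(\frac{K_p}{C_p}\right)^{\frac1{3-p}}\madm-4\pi\left((3-p)^2+4\right),
\]
with equality on Schwarzschild.
\end{theorem}

\begin{corollary}[Sharp $p$-Penrose inequality]\label{cor:penrose}
Every $M$ as above satisfies
\[
\madm\ge 2\left(\frac{C_p}{K_p}\right)^{\frac1{3-p}},
\]
and equality characterizes Schwarzschild.
\end{corollary}

\begin{remark}
The connectedness of $\Sigma$ is stated in \cite{AMMO,XYZ}. It is implicit in \cite{MY}, whose proof uses that all regular level sets are connected. It does not follow from $H_2(M,\Sigma)=0$, as $\R^3$ minus two balls shows, and it cannot be dropped. Indeed, Theorem \ref{thm:decaying} forces $W(0)$ to be at most its Schwarzschild value, whereas for two widely separated Brill--Lindquist black holes $W(0)$ is close to twice that value.
\end{remark}

\subsection{Outline of proof}

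We work with the level sets $\Sigma_s=\{u=s\}$ and with
\[
V(s)=\int_{\Sigma_s}|\grad u|^2,\qquad a=\frac{3-p}{p-1}.
\]
On Schwarzschild, $V$ equals $V_S=4\pi a^2y^2$ for a concave function $y(s)$. In Section \ref{sec:model} we show that the Bochner and Gauss--Bonnet formulas of Section \ref{sec:identity} amount to the statement that
\[
\Phi=\frac{V-V_S}{4\pi a^2\,y\,(y-sy')}\quad\text{is a convex function of}\quad \xi=\frac{y'}{y-sy'}\in[0,\infty).
\]
Let a dot denote $d/d\xi$. Then $Q_*$ is the slope $\dot\Phi$, and $Q^*$ is a normalization of $\xi\dot\Phi-\Phi$. Minimality of $\Sigma$ gives $\Phi(0)=\dot\Phi(0)$. In Section \ref{sec:asymptotics} we see that $\Phi=o(\xi)$, so $\dot\Phi\le 0$, and we bound $\Phi(\infty)$ from below by the mass. The $p$-Penrose inequality is then the chain $\Phi(\infty)\le\Phi(0)=\dot\Phi(0)\le 0$. Thus there is no system of ODEs to solve, and the signs of the coefficients need no separate argument.

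Section \ref{sec:critical} extends the convexity across critical values. We use the regularization and the gradient cut-off of \cite{AMO,AMMO}. However, we integrate against a test function and eliminate the mean curvature \emph{before} removing the regularization. The resulting inequality contains only the function and the length of its gradient, so it passes to the $C^1$ limit. No approximate monotone quantities are needed, nor any convergence of level sets or of second derivatives.

Several ingredients have precedents. Inequality \eqref{nonlinear} below is the differential inequality of \cite{MY} in the variable $s$, and the square completed in \eqref{defect} is the one in \cite{XYZ}. For $p=2$, the function $-4\pi\Phi$ is a monotone quantity of Miao, called $\mathcal B_2$ in \cite{CF}, and deducing one monotonicity from another through the behavior at infinity is the strategy of \cite{Miao,HMT}. Averaged quantities involving only first derivatives were used in \cite{MY2,MY3} to study scalar curvature under weak convergence of metrics. Our mass estimate adapts the expansion of the Hawking mass in \cite[Section 7]{HI} and \cite{AMMO}.

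\subsection{Further Discussion}

Let $m_p=2(C_p/K_p)^{1/(3-p)}$ be the mass of the Schwarzschild manifold with the same $p$-capacity as $M$. It is asked in \cite{MY} how $m_p$ depends on $p$. The proof below gives $\Phi\le0$, that is, $V\le V_S$ almost everywhere, and this implies that $m_p$ is non-increasing.

To see this, let $p<\tilde p<3$ and write $\tilde p-1=\kappa(p-1)+2(1-\kappa)$ with $0<\kappa<1$. For almost every $s$ we have $\int_{\Sigma_s}|\grad u|^{p-1}=C_p$, so H\"older's inequality gives
\[
\int_{\Sigma_s}|\grad u|^{\tilde p-1}\le C_p^{\kappa}\,V_S(s)^{1-\kappa}.
\]
Equality holds on Schwarzschild of mass $m_p$. By the coarea formula, a function of $u$ has no more $\tilde p$-energy on $M$ than the corresponding radial function has on that Schwarzschild manifold. Since capacity is the least energy of an admissible function, $m_{\tilde p}\le m_p$.

\section{A Differential Identity for $V$}\label{sec:identity}

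We use three standard facts from non-linear potential theory. None of them involves the sign of $R$ or the mass.

\begin{itemize}
\item[(P1)] The function $u$ exists, is $C^1$ up to $\Sigma$, is smooth where $\grad u\ne0$, and obeys the strong maximum principle. Also $0<u<1$ off $\Sigma$, and $\grad u\neq0$ on $\Sigma$. See \cite[Section 2]{BFM}.
\item[(P2)] Let $\tau\in(0,1)$ be a regular value and $\Omega=\{u\ge\tau\}$. For $\eps>0$ the problem
\begin{equation}\label{regularized}
\div\big((|\grad v|^2+\eps^2)^{\frac{p-2}2}\grad v\big)=0\ \text{ in }\Omega,\qquad v=u\ \text{ on }\partial\Omega
\end{equation}
has a smooth solution, which converges to $u$ in $C^1(\Omega)$ as $\eps\to0$. See \cite{DiB,Lieb} and \cite[Section 1.4]{AMMO}.
\item[(P3)] Define $\ell>0$ by $C_p=4\pi a^{p-1}\ell^{3-p}$. Then $\partial^k\big(u-(\ell/|x|)^a\big)=o(|x|^{-a-k})$ for $k=0,1,2$. See \cite[Theorems 1.1 and 3.1]{BFM}.
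\end{itemize}
By (P1) the regular values form a relatively open subset of $(0,1]$ containing $1$. By (P3) every small $s$ is regular, and $\Sigma_s$ is then a sphere which converges in $C^2$ to the unit sphere after division by $r=\ell s^{-1/a}$.

Let $v$ be either $u$ or a solution of \eqref{regularized}. On the set where $\omega=|\grad v|$ is positive, put $\nu=-\grad v/\omega$. Let $A$, $H=\div\nu$, $K$ and $\grad^T$ denote the second fundamental form, mean curvature, Gauss curvature and gradient of the level sets. Expanding the equation for $v$ gives
\begin{equation}\label{alpha}
\partial_\nu\omega=-\frac{1+\alpha}{2}\,\omega H,\qquad\text{where}\quad \frac{2}{1+\alpha}=1+(p-2)\frac{\omega^2}{\omega^2+\eps^2}.
\end{equation}
For $v=u$ we take $\eps=0$, so that $\alpha=a$. In general $\alpha$ lies between $1$ and $a$, and $|\alpha-a|\,\omega\le C\eps$ with $C=C(p)$. The next lemma is Stern's form of the Bochner formula \cite{Stern}; compare \cite{AMMO}.

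\begin{lemma}\label{lem:pointwise}
Let $X=\grad^T\omega-\omega H\nu$ and $E=|\grad^T\log\omega|^2+\frac12|\mathring A|^2+\frac12R$. Then
\begin{gather}
\div(\omega\grad v)=\alpha\,\omega^2H,\qquad \div X=\omega\Big(E-K+\frac{2\alpha+1}4H^2\Big),\label{div}\\
\la X,\grad\omega\ra\ge0,\qquad \div X\ge\omega\ric(\nu,\nu).\label{signs}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{alpha}, $\div(\omega\grad v)=-\div(\omega^2\nu)=\alpha\omega^2H$ and $\la X,\grad\omega\ra=|\grad^T\omega|^2+\frac{1+\alpha}2\omega^2H^2$. Next, $X=\omega(\grad_\nu\nu-H\nu)$, and the Ricci identity gives $\div(\grad_\nu\nu-H\nu)=\ric(\nu,\nu)+|A|^2-H^2$. Hence
\[
\div X=\omega\Big(\ric(\nu,\nu)+|\mathring A|^2+|\grad^T\log\omega|^2+\frac\alpha2H^2\Big).
\]
This proves \eqref{signs}. To finish, substitute the Gauss equation $\ric(\nu,\nu)=\frac12R-K+\frac14H^2-\frac12|\mathring A|^2$.
\end{proof}

Take $v=u$ and integrate \eqref{div} between nearby regular level sets. Since $\la\omega\grad u,\nu\ra=-\omega^2$ and $\la X,\nu\ra=-\omega H$, at every regular value we get
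\begin{equation}\label{derivatives}
V'=a\int_{\Sigma_s}\omega H,\qquad V''=a\int_{\Sigma_s}\Big(E-K+\frac{2a+1}4H^2\Big).
\end{equation}
In particular $V'(1)=0$, because $\Sigma$ is minimal. Let $b=\frac{2a+1}{4a}$. If $\Sigma_s$ is connected, Gauss--Bonnet and Cauchy--Schwarz give
\begin{equation}\label{nonlinear}
V''+4\pi a\ge b\,\frac{(V')^2}{V}.
\end{equation}
We will use only a linear form of this inequality. Given a smooth function $\lambda(s)$, define
\[
\D V=V''-2b\lambda V'+b\lambda^2V+4\pi a .
\]
By \eqref{derivatives} and Gauss--Bonnet, at every regular value we have
\begin{equation}\label{defect}
\D V=2\pi a\big(2-\chi(\Sigma_s)\big)+\int_{\Sigma_s}\big(aE+b\,(aH-\lambda\omega)^2\big).
\end{equation}

\section{Linearization at Schwarzschild}\label{sec:model}

Write the Schwarzschild metric of mass $m>0$ as $dl^2+\rho^2g_{S^2}$, where $d\rho/dl=\sqrt{1-2m/\rho}$. Its potential is radial, and $4\pi\rho^2\omega^{p-1}=C_p$. Setting $y=(\ell/\rho)^a$, this says that $\omega=ay/\rho$. Regard $y$ as a smooth function of $s=u\in(0,1]$. Since $ds/dl=-\omega$, we find $y'=d\rho/dl$. Therefore
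\begin{equation}\label{model}
V_S=4\pi a^2y^2,\qquad (y')^2=1-\mu_S\,y^{1/a},\qquad y''=-\frac{\mu_S}{2a}\,y^{1/a-1}<0,
\end{equation}
where $\mu_S=2m/\ell$. Also $y'(1)=0$, while $y\to0$ and $y'\to1$ as $s\to0$. Both $y$ and $\mu_S$ are scale invariant, so they depend only on $p$. For a general $M$ we put $\mu=2\madm/\ell$, so that
\begin{equation}\label{mu}
\frac{\mu}{\mu_S}=\frac{\madm}{2}\left(\frac{K_p}{C_p}\right)^{\frac1{3-p}}.
\end{equation}

From now on take $\lambda=2y'/y$. On Schwarzschild $H=2y'/\rho$, so $aH=\lambda\omega$, and \eqref{defect} gives $\D V_S=0$. For a general $M$, define $Z$ by $V=V_S+4\pi a^2yZ$. Then
\[
\D V=4\pi a^2\Big(yZ''-\frac1a\,y'Z'+y''Z\Big).
\]
The equation $\D V=0$ has the two solutions $Z=y'$ and $Z=\phi:=y-sy'$. They come from the invariance of \eqref{nonlinear} under translation and scaling, and they are verified at once from $yy'''=(\frac1a-1)y'y''$. Since $\phi'=-sy''>0$ and $\phi\to0$ as $s\to0$, we have $\phi>0$ and
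\begin{equation}\label{phi}
\phi=\Big(\frac{\mu_S}{2(a+1)}+o(1)\Big)s^{1+1/a}\qquad\text{as }s\to0.
\end{equation}
The ratio $\xi=y'/\phi$ satisfies $\xi'=yy''/\phi^2<0$. Hence $\xi$ is a diffeomorphism of $(0,1]$ onto $[0,\infty)$, with $\xi=0$ on $\Sigma$.

Regard $\Phi=Z/\phi$ as a function of $\xi$. In terms of $\Phi$, the expression $\D V$ is a second order linear operator which annihilates $1$ and $\xi$. Comparing leading coefficients gives
\begin{equation}\label{convex}
\D V=4\pi a^2\,y\,\phi\,(\xi')^2\,\ddot\Phi .
\end{equation}
This is an identity of differential operators with smooth coefficients, so it also holds for distributions.

\begin{definition}\label{def:Q}
With $\Lambda=16\pi(3-p)^2a^{1/a}$, set
\[
Q_*=\dot\Phi,\qquad Q^*=\Lambda\Big(1+\frac{\xi\dot\Phi-\Phi}{2a}\Big)-4\pi\big((3-p)^2+4\big).
\]
\end{definition}

The constants in $Q^*$ serve only to match the normalization in Theorem \ref{thm:growing}. Explicitly,
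\begin{equation}\label{explicit}
\dot\Phi=\frac{\phi Z'-\phi'Z}{yy''},\qquad \xi\dot\Phi-\Phi=\frac{y'Z'-y''Z}{yy''},\qquad Z=\frac{s^2W}{4\pi(3-p)^2y}-y,
\end{equation}
where $s=e^{-t/(p-1)}$ and we used $W=(p-1)^2V/s^2$. So $Q_*$ and $Q^*$ have the form \eqref{form}, with smooth coefficients depending only on $p$. This defines $f_*,g_*,h_*$ and $f^*,g^*,h^*$.

\begin{proposition}\label{prop:initial}
We have $\Phi(0)=\dot\Phi(0)$. Moreover $f_*(0)<0$, $g_*(0)+2(3-p)h_*(0)>0$, and $g^*(0)+2(3-p)h^*(0)<0$.
\end{proposition}

\begin{proof}
At $s=1$ we have $y'=0$, $\phi=y$ and $\phi'=-y''$. So the condition $V'=0$ is equivalent to $Z'=0$, and by \eqref{explicit} it implies
\[
\Phi(0)=\dot\Phi(0)=\frac Zy=\frac{W(0)}{W_S(0)}-1,
\]
where $W_S$ is the function $W$ of Schwarzschild. This computation is algebraic and holds for any value of $W(0)$. The condition $V'=0$ also reads $(p-1)\frac{dW}{dt}=2W$, and it turns \eqref{form} into $4\pi(3-p)^2f+(g+2(3-p)h)W$. Comparing coefficients, we get
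\[
4\pi(3-p)^2f_*(0)=-1,\quad g_*(0)+2(3-p)h_*(0)=\frac1{W_S(0)},\quad g^*(0)+2(3-p)h^*(0)=\frac{-\Lambda}{2aW_S(0)}.\qedhere
\]
\end{proof}

\begin{remark}
The system of ODEs in \cite{MY} says that \eqref{form} is constant along solutions of $\D V=0$. So every quantity constructed there is a linear combination of $1$, $\dot\Phi$ and $\xi\dot\Phi-\Phi$, and its monotonicity is also a consequence of the convexity of $\Phi$. We will not need this.
\end{remark}

\section{Convexity Across Critical Values}\label{sec:critical}

By the coarea formula, $V$ is locally integrable on $(0,1)$, whatever the critical set of $u$ may be, and
\begin{equation}\label{coarea}
\int_0^1G(s)V(s)\,ds=\int_MG(u)\,|\grad u|^3\qquad\text{for all }G\in C_c(0,1).
\end{equation}

\begin{proposition}\label{prop:weak}
We have $\D V\ge0$ on $(0,1)$ in the sense of distributions.
\end{proposition}

\begin{proof}
Fix $\psi\in C_c^\infty(0,1)$ with $\psi\ge0$. Choose $\tau$ so small that $\psi$ is supported in $(\tau,1)$ and $\Sigma_\tau$ is a large sphere. Let $v$ solve \eqref{regularized} on $\Omega=\{u\ge\tau\}$, and let $U=\{\omega>0\}\subset\Omega$. In integrals over $U$, functions of $s$ are evaluated at $v$.

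We first recall, following \cite{HI,AMMO}, why a regular level set $\{v=s\}$ with $\tau<s<1$ is connected. Let $\Gamma$ be one of its components. Since $H_2(M,\Sigma)=0$, the sphere $\Sigma_\tau$ bounds relative to $\Sigma$, so $\Omega$ is orientable. Thus $\Gamma$ is an integral cycle, and it too bounds relative to $\Sigma$. It therefore has zero intersection number with every loop, and cuts $\Omega$ into two pieces. Each piece meets $\partial\Omega$, since otherwise $v\equiv s$ on it by the maximum principle. So one piece is bounded by $\Gamma\cup\Sigma$ and the other by $\Gamma\cup\Sigma_\tau$. By the strong maximum principle, $v>s$ inside the first and $v<s$ inside the second. Hence $\{v=s\}=\Gamma$.

Let $\eta$ be a smooth non-decreasing function which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $k>0$, the field $\eta(k\omega)\psi X$ is smooth and compactly supported in the interior of $\Omega$, so its divergence integrates to zero. The term containing $\eta'$ is non-negative by \eqref{signs}, and $\la X,\grad v\ra=\omega^2H$. Thus
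\[
\int_U\eta(k\omega)\big(\psi\div X+\psi'\omega^2H\big)\le0 .
\]
The integrand is bounded below independently of $k$, by \eqref{signs} and because $\omega|H|\le2|\grad^2v|$. By Fatou's lemma, the inequality remains true without the factor $\eta(k\omega)$. By Sard's theorem, almost every level set of $v$ is regular, hence connected, and so satisfies $\int K\le4\pi$. Using \eqref{div}, $E\ge0$ and the coarea formula, we obtain
\begin{equation}\label{first}
\int_U\Big(\frac{2\alpha+1}4\,\psi\,\omega H^2+\psi'\omega^2H\Big)\le4\pi\int_0^1\psi\,ds .
\end{equation}

Now put $\zeta=(\psi'+2b\lambda\psi)/a$. The field $\zeta\,\omega\grad v$ is $C^1$, and its derivative vanishes off $U$. So \eqref{div} gives
\begin{equation}\label{second}
\int_U\big(\zeta'\omega^3+\alpha\zeta\,\omega^2H\big)=0 .
\end{equation}
Subtract \eqref{second} from \eqref{first}, and minimize the integrand pointwise over $H$. The result is
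\begin{equation}\label{firstorder}
4\pi\int_0^1\psi\,ds+\int_U\left(\zeta'+\frac{(\psi'-\alpha\zeta)^2}{(2\alpha+1)\psi}\right)\omega^3\ge0 .
\end{equation}
Where $\psi=0$ we have $\psi'=\zeta=0$, and the quotient is read as $0$.

Since $\psi\geq0$, Taylor's formula gives $(\psi')^2\le2\|\psi''\|_\infty\psi$. So the quotient in \eqref{firstorder} is Lipschitz in $\alpha$, uniformly in $s$. At $\alpha=a$ it equals $b\lambda^2\psi/a$. As $|\alpha-a|\,\omega\le C\eps$, replacing $\alpha$ by $a$ changes the integral by $O(\eps)$. Multiply by $a$ and let $\eps\to0$. By (P2) and \eqref{coarea},
\[
\int_0^1\Big(4\pi a\psi+\big(\psi''+2b(\lambda\psi)'+b\lambda^2\psi\big)V\Big)\,ds\ge0 .
\]
The left side is the distribution $\D V$ applied to $\psi$.
\end{proof}

\begin{corollary}\label{cor:convex}
The function $\Phi$ agrees almost everywhere, and at every regular value, with a convex function on $[0,\infty)$. Consequently $Q_*$ and $Q^*$ are non-decreasing on the set of regular values of $w$.
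\end{corollary}

\begin{proof}
By \eqref{convex}, $\ddot\Phi\ge0$ as a distribution, so $\Phi$ equals a convex function almost everywhere. The two agree on the open set of regular values, which includes $\xi=0$, because $\Phi$ is smooth there. For a convex function on $[0,\infty)$, both $\dot\Phi$ and $\xi\dot\Phi-\Phi$ are non-decreasing. Finally, $\xi$ increases with $t$.
\end{proof}

From now on $\Phi$ denotes this convex function.

\begin{proposition}\label{prop:rigidity}
If $Q_*$ or $Q^*$ is constant, then $M$ is Schwarzschild. Conversely, $\Phi\equiv0$ on Schwarzschild, so both quantities are constant there.
\end{proposition}

\begin{proof}
The converse holds by the definition of $\Phi$. Suppose that $Q_*$ or $Q^*$ is constant, and let $(s_0,1]$ be the maximal interval of regular values of $u$ containing $1$. On this interval $\ddot\Phi=0$, so $\D V=0$. The level sets are diffeomorphic to $\Sigma$, so they are connected. By \eqref{defect} they are umbilic spheres on which $\omega$ is constant, $R=0$, and $aH=\lambda\omega$.

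Identify these level sets by the flow of $\grad u/\omega^2$, so that $g=\omega^{-2}ds^2+\gamma_s$. By \eqref{alpha} and umbilicity,
\[
\omega'=\frac{1+a}2H=\Big(1+\frac1a\Big)\frac{y'}y\,\omega,\qquad \gamma_s'=-\frac H\omega\gamma_s=-\frac2a\frac{y'}y\,\gamma_s .
\]
Hence $\omega=ay/\rho$ and $\gamma_s=\rho^2\bar\gamma$, where $\rho=cy^{-1/a}$ for a constant $c>0$ and $\bar\gamma$ is a fixed metric on $S^2$. If $\bar\gamma$ were the unit round metric, $g$ would be the Schwarzschild metric of Section \ref{sec:model} with $\ell=c$, which is scalar flat. Therefore $R=2(K_{\bar\gamma}-1)/\rho^2$. As $R=0$, the metric $\bar\gamma$ is indeed the unit round metric.

It remains to show that $s_0=0$. Otherwise $\omega$ has a positive lower bound on $\{u>s_0\}$. Then a critical point in $\Sigma_{s_0}$ lies outside the closure of $\{u>s_0\}$, so it is a local maximum, and $u$ is constant near it by (P1). The critical points in $\Sigma_{s_0}$ thus form an open and closed subset of $M$, which must be empty. So $s_0$ is regular, contradicting maximality.
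\end{proof}

\section{Asymptotic Behavior of $\Phi$}\label{sec:asymptotics}

The mass enters through the following bound for the Hawking mass of large level sets.

\begin{lemma}\label{lem:hawking}
If $\madm<\infty$, then $\int_{\Sigma_s}H^2\ge16\pi\big(1-(\mu+o(1))s^{1/a}\big)$ as $s\to0$.
\end{lemma}

\begin{proof}
Let $r=\ell s^{-1/a}$. A subscript $0$ marks Euclidean quantities on $\Sigma_s$, and $\|\cdot\|$ is the Euclidean $L^2(\Sigma_s)$ norm. By (P3), $\Sigma_s$ is convex, $|A_0|=O(r^{-1})$, and the average of $H_0$ is $\bar H=(2+o(1))/r$.

Let $\beta$ be the tangential part of $e(\nu_0,\cdot)$, and let $B=\mathbb U(\nu_0)+\div_{\Sigma_s}\beta$. Under the change of metric $\delta\to\delta+e$, the first variation of $2H$ is $-B-\la A_0,e\ra$, and that of the area form $d\sigma$ is $\frac12\operatorname{tr}_{\Sigma_s}e\,d\sigma_0$. The remaining terms are quadratic in $(e,\partial e)$, so
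\begin{equation}\label{expansion}
\int_{\Sigma_s}H^2\,d\sigma=\int_{\Sigma_s}\big(H_0^2-H_0B-H_0\la\mathring A_0,e\ra\big)\,d\sigma_0+O(r^{-2q}).
\end{equation}
By Gauss--Bonnet, $\int H_0^2\,d\sigma_0=16\pi+2\|\mathring A_0\|^2$. Also $\|B\|+\|H_0e\|=O(r^{-q})$. Since $\partial_i\mathbb U_i=R+O(|x|^{-2-2q})$, $R\ge0$ and the mass is finite, $\partial_i\mathbb U_i$ is integrable. The divergence theorem then gives $\int B\,d\sigma_0=16\pi\madm+o(1)$.

Next we claim that $\|H_0-\bar H\|\le2\|\mathring A_0\|$. This is a convex case of the estimate in \cite{DM}, and the argument of \cite{DT} proves it in one line. Solve $\Delta\theta=H_0-\bar H$ on $\Sigma_s$. The Codazzi equation $dH_0=2\div\mathring A_0$ and the Bochner formula with $K_0\ge0$ give
\[
\|\Delta\theta\|^2=2\int\la\mathring A_0,\grad^2\theta\ra\,d\sigma_0\le2\|\mathring A_0\|\,\|\grad^2\theta\|\le2\|\mathring A_0\|\,\|\Delta\theta\| .
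\]

Writing $H_0B=\bar HB+(H_0-\bar H)B$ in \eqref{expansion}, we conclude that
\[
\int_{\Sigma_s}H^2\,d\sigma\ge16\pi-\frac{32\pi\madm+o(1)}r+2\|\mathring A_0\|^2-Cr^{-q}\|\mathring A_0\|-Cr^{-2q}.
\]
The sum of the last three terms is at least $-C'r^{-2q}=o(r^{-1})$. Since $2\madm/r=\mu s^{1/a}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:infinity}
The function $\Phi$ is non-increasing, and
\[
\lim_{\xi\to\infty}\dot\Phi=0,\qquad \lim_{\xi\to\infty}\Phi\ge2a\Big(1-\frac\mu{\mu_S}\Big).
\]
\end{proposition}

\begin{proof}
By (P3) and \eqref{derivatives}, $V=O(s^2)$ and $V'=O(s)$ as $s\to0$. Thus $\Phi/\xi=Z/y'\to0$. By convexity, $\dot\Phi$ increases to $0$, so $\Phi$ is non-increasing.

For the last claim we may assume $\madm<\infty$. For small $s$, \eqref{derivatives} and Gauss--Bonnet give
\[
V''\ge-4\pi a+\frac{a(2a+1)}4\int_{\Sigma_s}H^2 .
\]
On Schwarzschild this is an equality, and $\int H^2=16\pi(1-\mu_Sy^{1/a})$ with $y/s\to1$. So Lemma \ref{lem:hawking} yields
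\[
(V-V_S)''\ge4\pi a(2a+1)\big(\mu_S-\mu+o(1)\big)s^{1/a}.
\]
Integrating twice from $0$, we get
\[
V-V_S\ge\frac{4\pi a^3}{a+1}\big(\mu_S-\mu+o(1)\big)s^{2+1/a}.
\]
Now divide by $4\pi a^2y\phi$ and use \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:decaying} and \ref{thm:growing}]
Take the quantities of Definition \ref{def:Q}. Proposition \ref{prop:initial} gives the signs at $t=0$, Corollary \ref{cor:convex} gives the monotonicity, and Proposition \ref{prop:rigidity} gives the rigidity. By Proposition \ref{prop:infinity}, $Q_*\to0$ and
\[
\xi\dot\Phi-\Phi\le-\Phi\le2a\Big(\frac{\mu}{\mu_S}-1\Big).
\]
Hence $Q^*\le\Lambda\mu/\mu_S-4\pi((3-p)^2+4)$, with equality on Schwarzschild. By \eqref{mu}, this is the bound in Theorem \ref{thm:growing}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:penrose}]
By Propositions \ref{prop:initial} and \ref{prop:infinity}, for every $\xi\geq 0$ we have
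\[
2a\Big(1-\frac\mu{\mu_S}\Big)\le\Phi(\xi)\le\Phi(0)=\dot\Phi(0)\le0 .
\]
So $\mu\ge\mu_S$, which is the desired inequality by \eqref{mu}. If $\mu=\mu_S$, then $\Phi\equiv0$, and $M$ is Schwarzschild by Proposition \ref{prop:rigidity}. Conversely, $\mu=\mu_S$ on Schwarzschild by definition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMO} V. Agostiniani, C. Mantegazza, L. Mazzieri, and F. Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{AMO} V. Agostiniani, L. Mazzieri, and F. Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{BFM} L. Benatti, M. Fogagnolo, and L. Mazzieri, \emph{The asymptotic behaviour of $p$-capacitary potentials in asymptotically conical manifolds}, Math. Ann. \textbf{388} (2024); arXiv:2207.08607.

\bibitem{BPP} L. Benatti, A. Pluda, and M. Pozzetta, \emph{Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv:2411.06462.

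\bibitem{Bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem{BM} H. Bray and P. Miao, \emph{On the capacity of surfaces in manifolds with nonnegative scalar curvature}, Invent. Math. \textbf{172} (2008), 459--475.

\bibitem{CF} J. Chen and H. Fu, \emph{Monotone quantities on $3$-manifolds with nonnegative scalar curvature}, arXiv:2606.08086.

\bibitem{DM} C. De Lellis and S. M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. \textbf{69} (2005), 75--110.

\bibitem{DT} C. De Lellis and P. Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 347--354.

\bibitem{DiB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

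\bibitem{HMT} S. Hirsch, P. Miao, and L.-F. Tam, \emph{Monotone quantities of $p$-harmonic functions and their applications}, arXiv:2211.06939.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Lieb} G. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{MY} L. Mazurowski and X. Yao, \emph{Monotone quantities for $p$-harmonic functions and the sharp $p$-Penrose inequality}, arXiv:2305.19784.

\bibitem{MY2} L. Mazurowski and X. Yao, \emph{Quantification of $C^0$ convergence in dimension three}, arXiv:2604.14087.

\bibitem{MY3} L. Mazurowski and X. Yao, \emph{Scalar curvature lower bounds and convergence in measure}, arXiv:2609.34141.

\bibitem{Miao} P. Miao, \emph{Mass, capacitary functions, and the mass-to-capacity ratio}, Peking Math. J., published online 2023.

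\bibitem{MW} O. Munteanu and J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).

\bibitem{Or} F. Oronzio, \emph{ADM mass, area and capacity in asymptotically flat $3$-manifolds with nonnegative scalar curvature}, arXiv preprint (2022).

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{XYZ} C. Xia, J. Yin, and X. Zhou, \emph{New monotonicity for $p$-capacitary functions in $3$-manifolds with nonnegative scalar curvature}, Adv. Math. \textbf{440} (2024); arXiv:2306.00744.

\bibitem{Xiao} J. Xiao, \emph{The $p$-harmonic capacity of an asymptotically flat $3$-manifold with non-negative scalar curvature}, Ann. Henri Poincar\'e \textbf{17} (2016), 2265--2283.

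\end{thebibliography}

\end{document}
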